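\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\Kh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title{The Rasmussen and Ozsv\'ath--Szab\'o invariants\\ of Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a continued fraction formula for the Rasmussen invariant of every Montesinos knot. The value does not depend on the coefficient field, and it is twice the Ozsv\'ath--Szab\'o invariant $\tau$. We also show that, in computing either invariant of an arbitrary knot, a sum of rational tangles with parallel strands can be replaced by a single rational tangle.
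\end{abstract}

\section{Introduction}

Rasmussen's invariant $s$ \cite{Ras} and the Ozsv\'ath--Szab\'o invariant $\tau$ \cite{OS} are concordance homomorphisms that bound the smooth four-genus from below. The first comes from Khovanov homology and has a version $s^F$ over each field $F$. The second comes from knot Floer homology. On quasi-alternating knots they are determined by the signature $\sigma$ \cite{MO}. In general $s\neq 2\tau$ \cite{HO}, and $s^F$ depends on $F$ \cite[Remark 6.1]{LS}.

Both invariants can be computed for any given knot, but formulas are available for few classes. Kim and Sano \cite{KS} developed a method for computing $s$ from a tangle decomposition. They used it to recover the values on three-strand pretzel knots, due to Suzuki \cite{Suz} and Lewark \cite{Lew}, and they proposed Montesinos knots as the next case. Belousov and Stepaniuk \cite{BS} have since determined $s$ for all pretzel knots with odd parameters. Even pretzel knots with more strands had been treated only in special families (see the references in \cite{BS}). For a general Montesinos knot one had the estimate $|s+\sigma|\le 2$ (see \cite{IJ}). In this paper we compute $s^F$ and $\tau$ for all Montesinos knots.

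Let $M(r_1,\dots,r_n)$ be the closure of the sum of the rational tangles of slopes $r_i\in\QQ$. Fractions are always in lowest terms. After moving integers between the $r_i$, a Montesinos knot is of one of two types:
\begin{itemize}
\item[(O)] all the $r_i$ have odd denominators;
\item[(E)] $r_1$ has even denominator, and $r_2,\dots,r_n$ have even numerators.
\end{itemize}
The signature is a sum of contributions of the individual tangles, corrected by the sign of $r_1+\dots+r_n$. Our result is that $s^F$ and $2\tau$ obey the same rule, once each fraction is replaced by a polynomial.

Put $\phi(r)=r/(2r+1)$. We define a function $\Phi_O$ on fractions with odd denominator, and a function $\Phi_E$ on fractions with even numerator or even denominator. Both take values in $\ZZ[t]$ and satisfy $\Phi(-r)=-\Phi(r)$. The remaining rules are
\[
\Phi_O(r+1)=\Phi_O(r)+1,\qquad \Phi_O(\phi (r))=t\,\Phi_O(r)\quad(r>0),
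\]
and
\begin{gather*}
\Phi_E(r+2)=\Phi_E(r)+2,\qquad \Phi_E(1/2)=t,\\
\Phi_E(\phi (r))=\begin{cases} t^2\,\Phi_E(r) & (r>0),\\ t^2\,\Phi_E(r)+2t+2t^2 & (r<-1).\end{cases}
\end{gather*}
These rules form a Euclidean algorithm. A translation and a change of sign move a fraction to a unique point of $[0,\frac12)$, respectively $[0,1)$. That point is $0$, or $\frac12$, or the image under $\phi$ of a unique fraction with smaller denominator. For instance, a fraction with odd denominator has a continued fraction expansion $[a_0,2b_1,a_1,\dots,2b_k,a_k]$ with $a_jb_j>0$ for $j\ge1$, and then
\[
\Phi_O(r)=\sum_j a_j\,t^{|b_1|+\dots+|b_j|}.
\]
The \emph{sign} of a non-zero polynomial is the sign of its lowest non-zero coefficient. We write $P>0$ if this sign is positive.

\begin{maintheorem}\label{thm:main}
Let $K=M(r_1,\dots,r_n)$ be a Montesinos knot of type (O) or (E), and let $\Phi$ be $\Phi_O$ or $\Phi_E$ accordingly. Then $\sum_i\Phi(r_i)\ne0$, and for every field $F$,
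\[
s^F(K)=2\tau(K)=-\sigma(K)-\sgn\Big(\sum_i r_i\Big)+\sgn\Big(\sum_i\Phi(r_i)\Big).
\]
\end{maintheorem}

For example, $9_{42}=M(\frac12,-\frac23,\frac25)$ has $\sigma=-2$, $\sum r_i=\frac7{30}$ and $\sum\Phi_E(r_i)=-t+2t^2$, so $s=0$. For $M(\frac25,-\frac13,-\frac27)$ we have $\sum r_i<0$, while $\sum\Phi_O(r_i)=2t-t-(t-t^2)=t^2$, so $s=-\sigma+2$.

Theorem \ref{thm:main} shows in particular that $s^F=2\tau$ on the subgroup of the concordance group generated by Montesinos knots. Thus the knot $14n19265$, for which $s^\QQ\neq s^{\FF_2}$ \cite{LS}, is not concordant to any connected sum of Montesinos knots.

In type (O) the formula has a local version that holds inside any knot. Write $Q_r$ for the rational tangle of slope $r$. Orient both strands of $Q_r$ from left to right, and put $\lambda(r)=\sigma(M(r))+\sgn r$.

\begin{maintheorem}\label{thm:local}
Let $r_1,\dots,r_n$ have odd denominators. There is a fraction $\rho$ with $\Phi_O(\rho)=\sum_i\Phi_O(r_i)$. Suppose that a knot $K$ contains the tangle $Q_{r_1}+\dots+Q_{r_n}$, with both strands running from left to right. Let $K'$ be obtained by replacing this tangle with $Q_\rho$. Then $K'$ is a knot, and for every field $F$,
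\[
s^F(K)-s^F(K')=2\tau(K)-2\tau(K')=\lambda(\rho)-\sum_i\lambda(r_i).
\]
\end{maintheorem}

The proofs rest on one move. The lantern relation shows that $M(\phi(r_1),-\phi(r_2),\phi(r_3))$ is obtained from $M(r_1,-r_2,r_3)$ by a single full twist on three strands. The adjunction inequality for this twist gives an estimate in one direction. A computation with Bar-Natan's complex of the same twist bounds the rank of Khovanov homology, and this gives an estimate in the other direction. We compare the two in an ordered group of tangle sums.

Several ingredients have earlier sources. Permuting and cancelling summands is the method of \cite{BS}. The idea that a Conway tangle may behave like a rational tangle for the purposes of $s$ is due to Lewark and Zibrowius \cite{LZ}, who studied the tangles arising from satellites. Our ordering is in the spirit of Hom's \cite{Hom}. The complex $\Theta$ of Section \ref{sec:twist} is a version of Hogancamp's quasi-projector on three strands \cite{Hog}, which builds on work of Cooper and Krushkal \cite{CK}.

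\medskip\noindent
\textbf{Organization.} Section \ref{sec:prelim} fixes conventions and states the known properties of $\sigma$, $s^F$ and $\tau$ that we use. Section \ref{sec:order} constructs the ordered group. Section \ref{sec:twist} treats the twist on three strands. In Section \ref{sec:mont} we prove Theorems \ref{thm:main} and \ref{thm:local} and specialize to pretzel knots. Appendix \ref{sec:app} contains the construction of $\Theta$.

\section{Tangles and concordance invariants}\label{sec:prelim}

\subsection{Conway tangles}

A \emph{tangle} is a Conway tangle with ends NW, NE, SW and SE. The sum $A+B$ is formed by placing $B$ to the right of $A$. The closure $N(A)$ joins NW to NE and SW to SE, so $N(A+B)=N(B+A)$. The tangle $Q_0$ consists of two horizontal arcs, and $Q_\infty$ of two vertical arcs. For $q>0$, the tangle $Q_{1/q}$ is a column of $q$ right-handed half twists. For a word $w=(r_1,\dots,r_n)$ we write
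\[
Q_w=Q_{r_1}+\dots+Q_{r_n},\qquad M(w)=N(Q_w).
\]
Thus $M(\frac1p,\frac1q,\frac1r)$ is the pretzel link $P(p,q,r)$ of \cite{KS}, and $M(3)$ is the left-handed trefoil. It has $\sigma=2$.

We use the following standard facts; see \cite{KL} for those on rational tangles.
\begin{itemize}
\item The mirror image of $Q_r$ is $Q_{-r}$, and $Q_r+Q_m=Q_m+Q_r=Q_{r+m}$ for $m\in\ZZ$.
\item The tangle $Q_r$ is invariant under rotation by $\pi$ about the vertical axis.
\item The tangle $Q_{a/p}$ connects its ends like $Q_0$ if $a$ is even, like $Q_\infty$ if $p$ is even, and like $Q_1$ otherwise.
\item The link $M(r,r')$ is two-bridge or trivial, and $M(r_1,r_2,r_3)$ does not depend on the order of the slopes.
\item If $r_i$ has denominator $p_i$, then $\det M(w)=|p_1\cdots p_n\sum_i r_i|$.
\end{itemize}

Let $\phi A$ be the tangle obtained by adding a right-handed full twist to the two lower ends of $A$. Then $\phi Q_r=Q_{\phi(r)}$, and we abbreviate $\phi(r)$ to $\phi r$. Moreover
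\begin{equation}\label{eq:slide}
N(\phi A+B)=N(A+\phi B),
\end{equation}
since both links arise from $N(A+B)$ by twisting along the same curve on the sphere between $A$ and $B$.

An oriented tangle has \emph{type (O)} if NW and SW are its incoming ends, and \emph{type (E)} if NW and SE are. A tangle without closed components has a unique orientation of type (O) if it is connected like $Q_0$ or $Q_1$. It has a unique orientation of type (E) if it is connected like $Q_0$ or $Q_\infty$. Sums and $\phi$ preserve the type, and in both types the two lower ends are oppositely oriented. The summands of a Montesinos knot of type (O) or (E) are oriented in the corresponding type.

From now on we fix one of the two types. Unless stated otherwise, all tangles are oriented in that type.

\subsection{The signature}

For a word $w=(r_1,\dots,r_n)$, put $\lambda(w)=\sigma(M(w))+\sgn(r_1+\dots+r_n)$.

\begin{lemma}\label{lem:lambda}
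We have $\lambda(w)=\sum_i\lambda(r_i)$ and $\lambda(-r)=-\lambda(r)$. Furthermore,
\[
\lambda(\phi r)-\lambda(r)=\begin{cases}0& (r>-\frac12),\\ 2& (r<-\frac12).\end{cases}
\]
\end{lemma}

\begin{proof}
We apply the Gordon--Litherland formula \cite{GL} to the standard diagram of $M(w)$. Form the Goeritz matrix from the regions coloured like those above and below the tangles, omitting the one below. The regions interior to the $i$-th tangle give a diagonal block. This block is non-singular, since its determinant is the denominator of $r_i$ up to sign. Eliminating these blocks leaves the $1\times1$ matrix $\pm\sum_i r_i$, with a universal sign \cite{GK}. The correction term in the formula is a sum over crossings. Hence $\sigma(M(w))\pm\sgn\sum_i r_i$ is a sum of contributions of the individual oriented tangles. The values $\sigma(M(1))=0$ and $\sigma(M(1,1,1))=2$ show that the sign is $+$.

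The second claim follows by taking mirror images. The last holds because $M(\phi r)=M(r)$ as oriented links.
\end{proof}

\subsection{Properties of $s$ and $\tau$}

Throughout, $\nu$ is either $s^F/2$ for a field $F$, or $\tau$. We take $\tau$ with rational coefficients, as in \cite{OS}, and in that case we set $F=\QQ$. We write $\rk K=\dim_F\rKh(K;F)$ for the rank of reduced Khovanov homology. It is at least $\det K$, with equality for alternating knots.

\begin{proposition}\label{prop:nu}
The invariant $\nu$ has the following properties.
\begin{enumerate}
\item[(1)] It is an integer-valued concordance homomorphism, independent of orientation, with $|\nu|\le g_4$. Changing a positive crossing to a negative one does not increase $\nu$. For alternating knots, $2\nu=-\sigma$. If $K$ bounds a plumbing of $2g$ positive Hopf bands, then $\nu(K)=g$.
\item[(2)] If $K'$ is obtained from $K$ by a right-handed full twist on three strands, two of which are oppositely oriented, then $\nu(K')\le\nu(K)$.
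\item[(3)] If $\rk K=\det K$, then $2\nu(K)+\sigma(K)\equiv0\pmod 4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The invariant $\nu$ is a slice-torus invariant, and these properties are standard \cite{Ras,OS,Liv,Lew,MO}. For the last one, the plumbing is a quasipositive surface \cite{Rud}, so \cite[Theorem 4]{Liv} applies.

(2) Suppose that a knot $J$ bounds a disk in punctured $\overline{\mathbb{CP}}{}^2$ representing $\ell$ times a generator. The adjunction inequality states that $2\nu(J)\le\ell^2-|\ell|$. For $\tau$ this is \cite[Theorem 1.1]{OS}. For $s^F$ over any field it is due to Ren \cite[Corollaries 1.4 and 1.5]{Ren}, extending \cite{MMSW}. The twist provides such a disk for $J=K'\#-K$, with $|\ell|=1$.

(3) We have
\[
\sum_{i,j}(-1)^{i+j/2}\dim\rKh{}^{i,j}(K;F)=\Delta_K(-1)=(-1)^{\sigma(K)/2}\det K.
\]
If $\rk K=\det K$, then every non-zero group has $i+j/2\equiv\sigma(K)/2\pmod 2$. The group in bidegree $(0,s^F(K))$ is non-zero, which proves the claim for $s^F$.

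Dowlin's spectral sequence \cite{Dow} gives $\dim\widehat{\mathit{HFK}}(K;\QQ)\le\dim\rKh(K;\QQ)$. The same argument therefore applies to knot Floer homology, which is non-zero in Maslov grading $0$ and Alexander grading $\tau(K)$.
\end{proof}

\section{An order on sums of rational tangles}\label{sec:order}

\subsection{The group of tangle sums}

\begin{lemma}\label{lem:exchange}
Let $A_1,A_2,Z_1,Z_2$ be tangles such that all four links $K_{ij}=N(A_i+Z_j)$ are knots. Then
\[
|\nu(K_{11})+\nu(K_{22})-\nu(K_{12})-\nu(K_{21})|\le1 .
\]
\end{lemma}

\begin{proof}
An oriented band move between the two upper arcs joining $X$ to $Y$ turns $N(X+Y)$ into $N(X)\#N(Y)$. Apply this to
\[
N\big((A_1+Z_1)+(A_2+Z_2)\big)=N\big((Z_1+A_2)+(Z_2+A_1)\big)
\]
in the two ways indicated. We obtain a cobordism of genus one between $K_{11}\#K_{22}$ and $K_{21}\#K_{12}$.
\end{proof}

Let $R$ be the set of fractions with odd denominator in type (O), and the set of fractions with even numerator in type (E). Let $G$ be the abelian group generated by symbols $[r]$ for $r\in R$, subject to
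\[
[-r]=-[r],\qquad [r+m]=[r]+[m]\quad(m\in R\cap\ZZ).
\]
We call $\sum_i[r_i]$ \emph{even} or \emph{odd} according to the parity of the sum of the numerators. In type (E) every element is even. Both $\lambda$ and $\Phi$ induce homomorphisms on $G$.

If $w$ is a word in $R$ and $Z$ is a tangle such that $N(Q_w+Z)$ is a knot, we put
\[
\eps(w;Z)=2\nu(N(Q_w+Z))+\lambda(w).
\]

\begin{lemma}\label{lem:group}
The number $\eps(w;Z)$ depends only on $Z$ and on the class of $w$ in $G$.
\end{lemma}

\begin{proof}
Replacing $(r,m)$ by $(r+m)$ does not change the knot. For $r\in R$, the tangle $Q_r$ is a string link running from left to right, and $Q_{-r}$ is its reflection in a vertical plane. Hence $Q_r+Q_{-r}$ is concordant to $Q_0$, and an adjacent pair $(r,-r)$ may be deleted.

It remains to transpose two adjacent summands. This is a mutation, so for $s^F$ one may quote \cite{KWZ}; the following argument covers $\tau$ as well. Let $*$ denote rotation about the vertical axis. Write the knot as $K=N(A+Y)$ with $A=Q_r+Q_{r'}$. The transposed knot is $K'=N(A^*+Y)$. Rotating the whole diagram shows that $N(A^*+Y^*)=K$ and $N(A+Y^*)=K'$, up to orientation. By Lemma \ref{lem:exchange}, $|2\nu(K)-2\nu(K')|\le1$. Since $\nu$ is an integer, $\nu(K)=\nu(K')$.
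\end{proof}

A \emph{knot symbol} is an odd element of $G$ in type (O). In type (E) it is a formal sum $[y]+g$, where $g\in G$ and $y$ has even denominator. These are the sums that describe Montesinos knots. Even elements of $G$ act on knot symbols by addition. If a knot symbol $\kappa$ describes $K=M(r_1,\dots,r_n)$, we put
\begin{equation}\label{eq:eps}
\eps(\kappa)=2\nu(K)+\sum_i\lambda(r_i)=2\nu(K)+\sigma(K)+\sgn\sum_i r_i .
\end{equation}
By Lemma \ref{lem:group} this is well defined. It is an odd integer, and $\eps(-\kappa)=-\eps(\kappa)$. Since two-bridge knots are alternating,
\begin{equation}\label{eq:bridge}
\eps([r]+[r'])=\sgn(r+r')
\end{equation}
whenever $[r]+[r']$ is a knot symbol. Theorem \ref{thm:main} asserts that $\eps(\kappa)=\sgn\Phi(\kappa)$.

\subsection{The order}

\begin{definition}
For even $g\in G$, write $g\succeq0$ if $\eps(g;Z)\ge\eps(0;Z)$ for every tangle $Z$ whose closure is a knot. For odd $g\in G$, write $g\succeq0$ if $\eps(g)>0$. Write $h\preceq h'$ if $h'-h\succeq0$.
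\end{definition}

Suppose that $h'-h$ is even. Absorbing summands into $Z$, we see that $h\preceq h'$ if and only if $\eps(h;Z)\le\eps(h';Z)$ for all $Z$ for which these numbers are defined. In particular, if $g\succeq0$ is even, then $\eps(\kappa+g)\ge\eps(\kappa)$ for every knot symbol $\kappa$.

\begin{proposition}\label{prop:order}
The following hold.
\begin{enumerate}
\item[(1)] If $g$ is even and $\eps(\kappa+g)>\eps(\kappa)$ for one knot symbol $\kappa$, then $g\succeq0$.
\item[(2)] If $g\succeq0$ and $h\succeq0$, then $g+h\succeq0$.
\item[(3)] If $r\le r'$ in $R$, then $[r]\preceq[r']$.
\item[(4)] Every knot symbol has $\eps(\kappa)=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\delta(Z)=\eps(g;Z)-\eps(0;Z)$. By Lemma \ref{lem:exchange}, any two values of $\delta$ differ by at most $2$. The hypothesis provides a value that is at least $2$, so all values are non-negative.

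(2) If one of $g,h$ is even, this follows from the remarks above. If both are odd, then $\eps(g)>0>\eps(-h)$, and we apply (1) with $\kappa=-h$.

(3) We may assume $r<r'$. If $[r']-[r]$ is odd, use \eqref{eq:bridge}. Otherwise choose $y\in(r,r')$ such that $[-y]+[r]$ is a knot symbol. By \eqref{eq:bridge}, $\eps([-y]+[r'])=1$ and $\eps([-y]+[r])=-1$. Now apply (1).

(4) Raise each slope of $\kappa$ that lies in $R$ to an integer with the same parity as its numerator. By (3) this does not decrease $\eps$, and the resulting knot is two-bridge or trivial. Hence $\eps(\kappa)\le1$. Apply the same argument to $-\kappa$.
\end{proof}

\section{Twists on three strands}\label{sec:twist}

\subsection{The lantern move}

We read braids from top to bottom. Let $\sigma_i$ be the right-handed generators, and let $\Delta^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2$ be the full twist on the first three strands. The next lemma is a form of the lantern relation.

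\begin{lemma}\label{lem:lantern}
For any unoriented tangles $A,B,C$, the link $N(\phi A+\phi^{-1}B+\phi C)$ is obtained from $N(A+B+C)$ by a right-handed full twist on three strands. Two of these strands are the ones leaving the lower ends of $A$.
\end{lemma}

\begin{proof}
Draw $A$ and $B$ side by side, with their adjacent upper ends joined and their four lower ends pointing down. Let $\cup_i$ join positions $i$ and $i+1$ among four strands. Then $A+B$ is obtained by attaching $\cup_2$. Sliding a cup over or under a strand gives
\begin{equation}\label{eq:cup}
\sigma_3\cup_2=\sigma_2^{-1}\cup_3,\qquad \sigma_3^{-1}\cup_2=\sigma_2\cup_3 .
\end{equation}
Above $\cup_2$ insert the trivial braid $\sigma_3^{-1}\sigma_3$, and then insert $\Delta^2$ between its two letters. By \eqref{eq:cup},
\begin{align*}
\sigma_3^{-1}\Delta^2\sigma_3\cup_2
&=\sigma_1^2\,\sigma_3^{-1}\sigma_2\,\sigma_1^2\cup_3\\
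&=\sigma_1^2\,\sigma_3^{-1}\sigma_2\cup_3\sigma_1^2
=\sigma_1^2\,\sigma_3^{-2}\cup_2\sigma_1^2 .
\end{align*}
The last factor $\sigma_1^2$ acts on the two remaining strands. So the twist turns $A+B$ into $\phi(\phi A+\phi^{-1}B)$. Now apply \eqref{eq:slide}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $r,r'\in R$ be both non-negative or both less than $-\frac12$. Let $c_1,\dots,c_n\in R$ be positive. If $[r']-[r]-\sum_i[c_i]$ is even and $\succeq0$, then so is $[\phi r']-[\phi r]-\sum_i[\phi c_i]$.
\end{proposition}

\begin{proof}
The map $\phi$ preserves the parity of numerators. Apply Lemma \ref{lem:lantern} with $(A,B,C)=(Y,\phi Z,X)$. The lower ends of $Y$ are oppositely oriented, so Proposition \ref{prop:nu}(2) gives
\[
\nu(N(\phi X+\phi Y+Z))\le\nu(N(X+Y+\phi Z))=\nu(N(\phi(X+Y)+Z))
\]
whenever these links are knots. Put $w=(r,c_1,\dots,c_n)$ and $\phi w=(\phi r,\phi c_1,\dots,\phi c_n)$. Repeated use of this inequality, followed by the hypothesis, gives
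\begin{align*}
2\nu(N(Q_{\phi w}+Z))&\le2\nu(N(Q_w+\phi Z))\\
&\le2\nu(N(Q_{r'}+\phi Z))+\lambda(r')-\lambda(w)\\
&=2\nu(N(Q_{\phi r'}+Z))+\lambda(r')-\lambda(w).
\end{align*}
By Lemma \ref{lem:lambda}, $\lambda(r')-\lambda(w)=\lambda(\phi r')-\lambda(\phi w)$. Thus $\eps(\phi w;Z)\le\eps([\phi r'];Z)$.
\end{proof}

\subsection{The rank of Khovanov homology}

In this subsection and in the appendix, tangles may have any number of ends. We write $[T]$ for Bar-Natan's complex of a tangle $T$ in the dotted cobordism category with $h=t=0$ (see \cite{BN} and \cite[Section 2]{KS}). Grading shifts are suppressed. Let $\one$ be the trivial braid on three strands. The following is proved in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:theta}
There is a chain map $\theta\colon[\Delta^2]\to[\one]$ whose cone $\Theta$ has the following properties.
\begin{enumerate}
\item[(1)] It becomes contractible when two adjacent upper ends, or two adjacent lower ends, are joined. Consequently, multiplying $\Theta$ by a three-strand braid on either side does not change its homotopy type.
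\item[(2)] The reduced homology of the braid closure of $\Theta$ has dimension at most $4$, over any field and for any base point.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:rank}
Let $r_1,r_2,r_3\ge0$ be rational numbers. Suppose that $K=M(r_1,-r_2,r_3)$ is a knot with
\[
r_1-r_2+r_3>0,\qquad \rk K=\det K.
\]
Then $K'=M(\phi r_1,-\phi r_2,\phi r_3)$ is a knot with $\phi r_1-\phi r_2+\phi r_3>0$ and $\rk K'=\det K'$.
\end{proposition}

\begin{proof}
Write $r_i=a_i/p_i$ with $p_i>0$, so that $\phi r_i=a_i/(p_i+2a_i)$. We have
\[
\det K=(a_1p_2-a_2p_1)p_3+a_3p_1p_2 .
\]
Replacing each $p_i$ by $p_i+2a_i$ increases the right-hand side by $4a_1a_3(a_2+p_2)$. Hence $\phi r_1-\phi r_2+\phi r_3>0$, and
\begin{equation}\label{eq:det}
\det K'=\det K+4a_1a_3(a_2+p_2).
\end{equation}

Since $-\phi(r_2)=\phi^{-1}(-r_2)$, Lemma \ref{lem:lantern} shows that $K'$ is obtained from $K$ by inserting $\Delta^2$. In the diagram from the proof of that lemma, insert $\Theta$ in place of $\Delta^2$, and put the base point at the NW end of $A$. Let $f(A,B,C)$ be the dimension of the resulting reduced homology. The exact sequence of a cone gives
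\[
\rk K'\le\rk K+f(Q_{r_1},Q_{-r_2},Q_{r_3}).
\]

The tangles of two Farey neighbours and of their mediant form an unoriented skein triple. By the skein exact sequence, $f$ is subadditive under mediants in each variable. Descending the Farey tree, we may therefore bound $f$ by replacing each $Q_{\pm a/p}$ with $p$ copies of $Q_0$ and $a$ copies of $Q_\infty$. It remains to estimate $f$ when $A,B,C\in\{Q_0,Q_\infty\}$.
\begin{itemize}
\item If $A=Q_0$, then the first two upper ends of $\Theta$ are joined. Hence $f=0$.
\item If $C=Q_0$, then by \eqref{eq:cup} the complex $\Theta$ is followed by $\sigma_2^{-1}$ and then by a cup on the first two strands. Again $f=0$.
\item Let $A=C=Q_\infty$, and use \eqref{eq:cup} and its upside-down version. For $B=Q_\infty$ the diagram is the braid closure of $\sigma_2\Theta\sigma_2^{-1}$. For $B=Q_0$ it is the braid closure of $\Theta\sigma_2^{-1}$, with a kink. In both cases $f\le4$.
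\end{itemize}
Thus $f(Q_{r_1},Q_{-r_2},Q_{r_3})\le4a_1a_3(a_2+p_2)$. Comparing with \eqref{eq:det}, we obtain $\rk K'\le\det K'$, and so equality holds.
\end{proof}

\section{Montesinos knots}\label{sec:mont}

\subsection{Comparison with the basic slopes}

For $k\ge0$, define the \emph{basic slope} $b_k\in R$ by
\[
b_k=\frac1{2k+1}\ \text{ in type (O)},\qquad b_k=\frac2{2k+1}\ \text{ in type (E)}.
\]
In type (O) we have $\phi b_k=b_{k+1}$ and $\Phi(b_k)=t^k$. In type (E) we have $\phi b_k=b_{k+2}$ and $\Phi(b_k)=2t^k$. We shall write every element of $G$ as a combination of the $[b_k]$, up to errors that are smaller than every $[b_k]$. Then we show that the $[b_k]$ are ordered like the powers of $t$.

\begin{definition}
The \emph{steps} form the smallest set of triples $(r,r';b)$ of elements of $R$ with the following properties.
\begin{enumerate}
\item[(a)] It contains $(0,b_k;b_k)$ for all $k$.
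\item[(b)] With $(r,r';b)$, it contains $(-r',-r;b)$ and $(r+m,r'+m;b)$ for all $m\in R\cap\ZZ$.
\item[(c)] With $(r,r';b)$, it contains $(\phi r,\phi r';\phi b)$, provided that $r\ge0$, or that the type is (E) and $r'<-1$.
\end{enumerate}
\end{definition}

Induction over these rules, together with the definition of $\Phi$, shows that every step has the following properties: $r<r'$, the slope $b$ is basic, the element $[r']-[r]-[b]$ is even, and
\begin{equation}\label{eq:step}
\Phi(r')-\Phi(r)=\Phi(b).
\end{equation}

\begin{lemma}\label{lem:steps}
\textup{(1)} Regard a step $(r,r';b)$ as an edge between $r$ and $r'$. Then every element of $R$ is joined to $0$ by a chain of steps.

\textup{(2)} For every $k$, there are steps $(b_k,x;b_l)$ with $l$ arbitrarily large.
\end{lemma}

\begin{proof}
(1) Consecutive integers in $R$ are joined by a step. So it suffices to join each $r\in R$ to the nearest integer $m\in R$. We claim that this can be done by a chain lying in whichever of $[m,m+1)$ and $(m-1,m]$ contains $r$. We use induction on the denominator. By (b), we may assume that $m=0<r$.

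If $r<\frac12$, then $r=\phi\tilde r$, where $\tilde r>0$ has smaller denominator. By induction, $\tilde r$ is joined to $0$ by a chain in $[0,\infty)$. Apply $\phi$ to this chain.

Otherwise the type is (E), and $r=\phi\tilde r$, where $\tilde r<-1$ has smaller denominator. By induction, $\tilde r$ is joined to $-2$ by a chain in $(-\infty,-1)$. Its image joins $r$ to $\phi(-2)=b_1$ inside $(\frac12,1)$. Append the step $(0,b_1;b_1)$.

(2) Each $b_k$ is the image of $1$ (type (O)) or of $\pm2$ (type (E)) under a power of $\phi$. Call this integer $m$, and apply the same power of $\phi$ to the steps $(m,m+b_l;b_l)$ with $l\ge1$.
\end{proof}

\begin{proposition}\label{prop:step}
For every step $(r,r';b)$ and every $k$,
\[
0\preceq[r']-[r]-[b]\preceq[b_k].
\]
\end{proposition}

\begin{proof}
The element in the middle is zero for the steps in (a), and it is unchanged by (b). The lower bound thus follows from Proposition \ref{prop:lower}.

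For the upper bound, we first claim that every step has the following property.
\begin{itemize}
\item[$(*)$] If $y>b$ is a rational number sufficiently close to $b$, and $K=M(r,-r',y)$ is a knot, then $r-r'+y>0$ and $\rk K=\det K$.
\end{itemize}
For the steps in (a), the knot is two-bridge or trivial. The operations in (b) change neither the knot nor $r-r'$. For (c) with $r\ge0$, apply Proposition \ref{prop:rank} to $(r,r',y)$. For (c) with $r'<-1$, apply it to $(-r'-1,-r-1,y)$, and use the identity $\phi(r)=1-\phi(-r-1)$. This proves $(*)$.

Next we claim that
\begin{equation}\label{eq:upper}
[r']-[r]\preceq[x]\qquad\text{for all }x\in R\text{ with }x>b .
\end{equation}
Choose $y\in(b,x)$ close to $b$, with even numerator in type (O) and with even denominator in type (E). Then $\kappa=[r]-[r']+[y]$ is a knot symbol. By $(*)$, \eqref{eq:eps} and Proposition \ref{prop:nu}(3), we have $\eps(\kappa)\equiv1\pmod4$. Hence $\eps(\kappa)=1$, by Proposition \ref{prop:order}(4).

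In type (O) this says that $[r']-[r]\preceq[y]$, and we also have $[y]\preceq[x]$. In type (E) we have $\eps([-y]+[x])=1>\eps(-\kappa)$, and Proposition \ref{prop:order}(1) applies. This proves \eqref{eq:upper}.

Finally, choose a step $(b,x;b_l)$ with $l>k$, by Lemma \ref{lem:steps}(2). Applying \eqref{eq:upper} to both steps gives $[r']-[r]\preceq[x]$ and $[x]-[b]\preceq[b_k]$. Add these two inequalities.
\end{proof}

\begin{lemma}\label{lem:dominate}
For all $k\ge0$ and $m\ge1$, we have $m[b_{k+1}]\preceq[b_k]$.
\end{lemma}

\begin{proof}
In type (O), start from $m[b_0]=[m]$ and apply Proposition \ref{prop:lower} repeatedly with $r=0$. This gives $m[b_{k+1}]\preceq[\phi^{k+1}(m)]$. The claim follows, because $\phi^{k+1}(m)<\frac1{2k+2}<b_k$.

In type (E), the same argument gives $m[b_{2j}]\preceq[\phi^j(2m)]\preceq[b_{2j-1}]$ for $j\ge1$. For the other indices it suffices, by Proposition \ref{prop:lower}, to show that $m[\frac23]\preceq[2]$. Consider the knot symbol $\kappa=[-\frac12]+[2]-m[\frac23]$. Since $\frac23=1/(2-\frac12)$, its knot bounds the star-shaped plumbing with one leg of length one, $m$ legs of length two, and all weights equal to $2$. This is a plumbing of $2m+2$ positive Hopf bands, so $2\nu=2m+2$.

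The link $M(2)$ is the positive Hopf link, so $\lambda(2)=0$. Since $\phi(-\frac23)=2$, Lemma \ref{lem:lambda} gives $\lambda(-\frac23)=-2$. Also $\lambda(-\frac12)=-1$. Hence $\eps(\kappa)=1>\eps([-\frac12])$, and Proposition \ref{prop:order}(1) gives $[2]-m[\frac23]\succeq0$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $g\in G$ and $\Phi(g)>0$, then $g\succeq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:steps}(1), we can write
\[
g=\sum_k n_k[b_k]+\sum_i\pm d_i,
\]
where both sums are finite and each $d_i$ has the form $[r']-[r]-[b]$ for some step. By \eqref{eq:step}, $\Phi(d_i)=0$. Hence the first non-zero coefficient $n_j$ is positive. Each $\pm[b_k]$ with $k>j$ is $\succeq-[b_{j+1}]$, by Proposition \ref{prop:order}(3). The same holds for each $\pm d_i$, by Proposition \ref{prop:step}. Thus $g\succeq[b_j]-m[b_{j+1}]$ for some $m\ge1$, and Lemma \ref{lem:dominate} completes the proof.
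\end{proof}

\subsection{Odd Montesinos knots}

\begin{proof}[Proof of Theorem \ref{thm:main} in type (O)]
The defining rules show that the value of $\Phi_O(r)$ at $t=1$ has the parity of the numerator of $r$. A knot symbol $\kappa$ is odd, so $\Phi_O(\kappa)\neq0$. After passing to the mirror image if necessary, we may assume $\Phi_O(\kappa)>0$. Proposition \ref{prop:positive} gives $\eps(\kappa)>0$, and hence $\eps(\kappa)=1$. By \eqref{eq:eps}, this is the stated formula.
\end{proof}

\subsection{Even Montesinos knots}

In type (E) we have $\Phi_E(G)\subset2\ZZ[t]$. We handle the summand with even denominator by approximating its slope.

\begin{lemma}\label{lem:approx}
Let $y$ have even denominator. Then $\Phi_E(y)\equiv t^k\pmod2$ for some $k$. Moreover, for all large $m$ there are $r_m^\pm\in R$ with $r_m^-<y<r_m^+$, converging to $y$, such that
\[
\Phi_E(r_m^\pm)=\Phi_E(y)\pm(t^k-2mt^{k+1}).
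\]
\end{lemma}

\begin{proof}
For $y=\frac12$, take $k=1$, $r_m^-=\phi(2m)$ and $r_m^+=\phi(-2m-2)$. The statement is preserved by $y\mapsto-y$ and by $y\mapsto y\pm2$. It is also preserved by $y\mapsto\phi y$ for $y>0$ or $y<-1$, with $k$ replaced by $k+2$. Every fraction with even denominator is obtained from $\frac12$ by these operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in type (E)]
Let $\kappa=[y]+g$ be a knot symbol, put $P=\Phi_E(y)+\Phi_E(g)$, and take $k$ as in Lemma \ref{lem:approx}. The coefficient of $t^k$ in $P$ is odd, so $P\neq0$. We may assume $P>0$. Either $P$ has a positive lowest term of degree less than $k$, or its lowest term has degree $k$ and coefficient at least $1$. In both cases, for large $m$,
\[
\Phi_E(g+[r_m^-])=P-t^k+2mt^{k+1}>0 .
\]
By Proposition \ref{prop:positive}, $g+[r_m^-]\succeq0$. Therefore $\eps(\kappa)\ge\eps([y]-[r_m^-])=1$, and so $\eps(\kappa)=1$.
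\end{proof}

\subsection{Replacing a sum by a rational tangle}

In this subsection the type is (O).

\begin{lemma}\label{lem:finger}
Let $Z$ be a tangle whose closure is a knot. Then $\eps([\phi^k(2)];Z)=\eps(0;Z)$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Put $K=N(Z)=N(Q_0+Z)$, and let $\gamma$ be the vertical arc between the two strands of $Q_0$. The knot $N(\phi^kQ_2+Z)$ is obtained from $K$ as follows. Push a finger out of the lower strand along $\gamma$, give it $k$ right-handed full twists, and clasp its tip with the upper strand. Call this knot $K(\gamma,k)$. The same construction applies to any framed arc that agrees with $\gamma$ near its ends and is otherwise disjoint from $K$.

The two sides of the finger are oppositely oriented, so $\nu(K(\gamma,k))$ is non-increasing in $k$. It is bounded, since a crossing change at the clasp gives back $K$. Its eventual value $\nu_\gamma$ does not depend on the framing.

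Suppose that $\gamma'$ is obtained by passing $\gamma$ through a strand of $K$. This crossing change is realized by a right-handed full twist along one of its two crossing circles. With the finger in place, that twist involves three strands, and it adds one full twist to the finger. Proposition \ref{prop:nu}(2) gives $\nu_{\gamma'}\le\nu_\gamma$. By symmetry, $\nu_{\gamma'}=\nu_\gamma$.

Any two arcs with the same ends are isotopic in $S^3$, and a generic isotopy crosses $K$ finitely many times. We may therefore take $\gamma$ to run parallel to an arc of $K$. Then $K(\gamma,k)$ is the connected sum of $K$ and a twist knot, whose clasp has a fixed sign and whose twisting tends to infinity with $k$. It follows that $\nu_\gamma-\nu(K)$ is independent of $Z$. Since $\lambda(\phi^k(2))=\lambda(2)$, it suffices to check the lemma for $Z=Q_1$. In that case it follows from \eqref{eq:bridge}.
\end{proof}

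\begin{proof}[Proof of Theorem \ref{thm:local}]
The map $\Phi_O$ is onto $\ZZ[t]$, by induction on the degree. Indeed, for $r\ge0$ and $m\in\ZZ$, the polynomial $m\pm t\,\Phi_O(r)$ is the value at $m\pm\phi r$. Thus $\rho$ exists.

Put $g=\sum_i[r_i]-[\rho]$. Since $\Phi_O(g)=0$, evaluation at $t=1$ shows that $g$ is even. So the two tangles connect their ends in the same way, and $K'$ is a knot. For every $k$ we have $\Phi_O([\phi^k(2)]\mp g)=2t^k>0$, and Proposition \ref{prop:positive} gives $\pm g\preceq[\phi^k(2)]$. By Lemma \ref{lem:finger}, $\pm g\preceq0$. Hence $\eps(\sum_i[r_i];Z)=\eps([\rho];Z)$, where $Z$ is the complementary tangle in $K$. This is the assertion.
\end{proof}

\subsection{Observations}

For pretzel knots the sign in Theorem \ref{thm:main} can be read off directly. Let $K=P(a_1,\dots,a_n)$ be a pretzel knot with all $a_i\ne0$. Cancel pairs $\{a,-a\}$ among the parameters for as long as possible, and let $a_{\min}$ be a remaining parameter of least absolute value. If all parameters are odd, put $\Sigma=0$. Otherwise let $\Sigma$ be the sum of $\sgn a_i$, taken over the odd parameters if $n$ is odd and over all parameters if $n$ is even.

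\begin{corollary}
For every field $F$,
\[
s^F(K)=2\tau(K)=-\sigma(K)-\sgn\Big(\sum_i\frac1{a_i}\Big)+
\begin{cases}\sgn\Sigma&\text{if }\Sigma\neq0,\\ \sgn a_{\min}&\text{if }\Sigma=0.\end{cases}
\]
\end{corollary}

\begin{proof}
For odd $a$ we have $\Phi_O(1/a)=\sgn(a)\,t^{(|a|-1)/2}$, which settles type (O).

For type (E), the defining rules give $\Phi_E(1/m)=t^{m-1}$ for even $m>0$. They also give $\Phi_E(1-\frac1{m+2})=2t+t^2\Phi_E(1-\frac1m)$ for all $m\ge1$. Hence
\[
(1-t^2)\,\Phi_E\Big(1-\frac1m\Big)=\begin{cases}2t-2t^m&(m\text{ odd}),\\ 2t-t^{m-1}-t^{m+1}&(m\text{ even}).\end{cases}
\]
Let $p$ be the even parameter. Subtract $\sgn a_i$ from each slope $1/a_i$ that is counted in $\Sigma$, and add the even integer $\Sigma$ to the slope with even denominator. This puts $K$ in the form (E), with
\begin{align*}
(1-t^2)\sum_i\Phi_E(r_i)={}&\Sigma\,(1-2t-t^2)+2\sum_{a_i\text{ odd}}\sgn(a_i)\,t^{|a_i|}\\
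&+\sgn(p)\,\big(t^{|p|-1}\pm t^{|p|+1}\big).
\end{align*}
The sign of this polynomial is as stated.
\end{proof}

For odd parameters, the formula for $s$ is that of \cite{BS}. For $n=3$ it is that of \cite[Theorem 3]{KS}.

Kim and Sano \cite{KS} ask whether some slice-torus invariant is non-zero on one of Lecuona's pretzel knots $P_a$ or $K_a$ \cite{Lec}. Up to mirror image, these have the form $P(p,-a,a+2)$ with $a\ge3$ odd and $p>a$ even. The lantern move shows that such an invariant would have to violate the adjunction inequality.

\begin{proposition}
Let $\mu$ be a real-valued slice-torus invariant that satisfies Proposition \ref{prop:nu}(2). Then $\mu(P(p,-a,a+2))=0$ for all odd $a\ge1$ and all even $p>a$.
\end{proposition}

\begin{proof}
In a knot $P(p,q,r)$ with $p$ even, the strands of the first column are oppositely oriented. Lemma \ref{lem:lantern} therefore gives $\mu(P(p+2,q-2,r+2))\le\mu(P(p,q,r))$. Starting from the unknot $P(2,-1,3)$, we obtain $\mu(P(a+1,-a,a+2))\le0$. Increasing the first parameter by $2$ changes a positive crossing to a negative one, so $\mu(P(p,-a,a+2))\le0$. On the other hand, this knot is obtained from the ribbon knot $P(p,-a,a)$ by changing a negative crossing to a positive one. Hence $\mu(P(p,-a,a+2))\ge0$.
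\end{proof}

By repeated use of Theorem \ref{thm:local}, our formula extends to every knot that can be reduced to a Montesinos knot by replacing sums of type (O). It does not cover all arborescent knots, because $\Phi_E$ is not onto $2\ZZ[t]$. For example, $\Phi_E(\frac23)+\Phi_E(\frac23)=4t$ is not one of its values.

\begin{question}
Does $s^F=2\tau$ hold for all arborescent knots and all fields $F$?
\end{question}

\appendix
\section{Proof of Proposition \ref{prop:theta}}\label{sec:app}

We construct $\theta$ over $\ZZ$. For $i=1,2$, let $c_i$ be the crossingless tangle with three upper ends and one lower end in which positions $i$ and $i+1$ are joined. Let $\bar c_i$ be its reflection, and put $e_i=c_i\bar c_i$. The complex $[\sigma_i]$ is the cone of the saddle $S_i\colon[\one]\to[e_i]$.

For a tangle $X$ with three upper and three lower ends, the homotopy classes of chain maps $[\Delta^2]\to[X]$, of all degrees, form the Khovanov homology of the closure of $\Delta^{-2}X$. For $X=\one$, $\sigma_i$ and $e_i$, these closures are the torus links $T_{3,-3}$ and $T_{2,-4}$ and the two-component unlink $U_2$. The diagram of $T_{2,-4}$ has six negative crossings, and that of $U_2$ has two. The exact sequence of the crossing $\sigma_i$ therefore contains
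\[
\Kh^{-4,-8}(T_{2,-4})\to\Kh^{-4,-9}(T_{3,-3})\xrightarrow{\ S_i\circ\ }\Kh^{0,2}(U_2)\to\Kh^{-3,-8}(T_{2,-4}).
\]
In quantum degree $-8$, the only non-zero group of $T_{2,-4}$ is a $\ZZ/2$ in homological degree $-2$ \cite[Section 6.2]{Kho}. So both outer groups vanish. The middle map is then an isomorphism onto $\Kh^{0,2}(U_2)\cong\ZZ$, for $i=1$ and for $i=2$. Let $\theta$ represent a generator of $\Kh^{-4,-9}(T_{3,-3})$.

\medskip\noindent
\textbf{Property (1).} Bending the boundary identifies maps $[\Delta^2]\to[e_i]$ with maps $[\Delta^2c_i]\to[c_i]$. Under this identification, $S_i\circ\theta$ corresponds to the map induced by $\theta$ after attaching $c_i$. The tangle $\Delta^2c_i$ is isotopic to $c_i$, so these maps form the endomorphism ring of $[c_i]$. The group $\Kh^{0,2}(U_2)$ is its part of highest quantum degree, and is generated by the identity. Hence $\theta$ becomes a homotopy equivalence after attaching $c_i$, and $\Theta c_i$ is contractible.

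Bending in the other direction shows in the same way that $\bar c_i\Theta$ is contractible. Finally, $[\sigma_i^{\pm1}]$ is the cone of a map between $[\one]$ and $[e_i]$. So multiplication by $\sigma_i^{\pm1}$ changes $\Theta$ only by a grading shift.

\medskip\noindent
\textbf{Property (2).} On braid closures, $\theta$ induces a map
\[
\theta_*\colon\rKh(T_{3,3};F)\to\rKh(U_3;F)=F[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2,x_j),
\]
where the base point lies on the $j$-th strand. The target has dimension $4$. The source has dimension at most $6$, by the skein sequence relating $T_{3,3}$ to $T_{2,4}$ and $U_2$.

The map $\theta$ commutes with the saddle $e_i\to\one$ placed below it. By (1), it induces an isomorphism from the homology of the closure of $\Delta^2e_i$ to that of the closure of $e_i$. The image of $\theta_*$ therefore contains the image of this saddle, which is the ideal generated by $x_i+x_{i+1}$. For $i=1,2$ these two ideals together span the maximal ideal, which has dimension $3$. Hence the homology of the cone has dimension at most $6+4-2\cdot3=4$. \qed

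\end{document}
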